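# Instability of Asymmetric Wormholes and Black Bounces, and the Lifetime of Their Echoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou, Lai and Huang found that the effective potential of a test field becomes negative outside the asymmetric Huang–Yang black bounce, and left its stability open. We solve the spherical mode stability problem of the coupled Einstein–Maxwell–phantom system for the whole Huang–Yang family. The perturbations obey one master equation with a rational potential that is regular at the throat. A black hole exterior has exactly one growing mode if its mass is negative, and none otherwise. Every asymmetric black bounce is therefore radially unstable on exactly one side. Every wormhole has exactly one growing mode. We prove two-sided bounds on the growth rates, which become sharp for weakly asymmetric bounces and for wormholes with a deep throat. Near the black hole threshold, a symmetric wormhole admits arbitrarily many echo periods per e-folding time. At fixed nonzero asymmetry, the growth during a single period diverges.

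## 1 Introduction

A horizonless object can imitate the early ringdown of a black hole and reveal itself only later, through echoes [1]. Black bounce metrics [2] are a convenient setting for this effect, because one family contains both regular black holes and wormholes. Echoes appear on the wormhole side of the transition [3]. They are relevant only if the background lasts long enough to produce them.

The solution of Huang and Yang (HY) [4] is asymmetric in general and comes from a simple Lagrangian, so its stability is a definite question. Ou, Lai and Huang [5] evolved a test scalar on it numerically and found that asymmetry gives stronger, more widely spaced echoes. They also noticed that asymmetry makes the s-wave potential negative outside a horizon, and asked whether this signals an instability.

The closest later study is by Wu, Wang and Miao [6]. They considered axial perturbations and perturbations of the phantom scalar on the unperturbed metric. For wormholes they found a singular axial potential and, numerically, an s-wave growth that can be removed by tuning parameters. For Reissner–Nordström-like black holes they computed damped modes. However, a spherical perturbation of the phantom scalar changes the metric at first order, so a fixed metric cannot decide radial stability.

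The coupled problem has been studied in other theories. González, Guzmán and Sarbach proved the instability of Ellis–Bronnikov wormholes and analysed their minimally charged versions [7, 8]; see also [9]. Numerical results exist for black universes [10] and for a source of the Simpson–Visser metric [11]. Blázquez-Salcedo *et al.* [12] found numerically that the instability of minimally charged wormholes becomes very slow near extremality.

Here we treat the coupled spherical perturbations of all HY solutions analytically. We count the growing modes exactly, bound their rates, and compare the rates with the echo period. From [7, 8] we borrow two ideas: a Darboux transformation to remove the singularity at the throat, and node counting for static solutions. Our transformation is built on a time-dependent solution, the linearization of the exact evolving spacetime of Yang and Huang [13]. This gives a single regular potential for wormholes and black holes.

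Section 2 recalls the solution and Sec. 3 derives the master equation. Section 4 sets out two analytic tools. The modes are counted in Sec. 5, their rates and the echoes are treated in Sec. 6, and Sec. 7 concludes.

## 2 Review of the Huang–Yang solution

The theory is

$$
\mathcal L=\sqrt{-g}\Big(R+\tfrac12(\partial\phi)^2-\tfrac14Z^{-1}F^2\Big),\qquad Z=\gamma_1\cos\phi+\gamma_2\sin\phi. \tag{1}
$$

With integration constants $q>0$ and $Q$, the HY solution is

$$
ds^2=-h\,dt^2+\frac{dr^2}{h}+\rho^2d\Omega_2^2,\qquad \phi=2\arccos\frac r\rho, \tag{2}
$$

where

$$
\rho^2=r^2+q^2,\quad h=\frac{\Delta}{\rho^2},\quad \Delta=r^2-2Mr+c,\quad M=\frac{\gamma_2Q^2}{8q},\quad c=q^2+\frac{\gamma_1Q^2}{4}.
$$

A prime denotes $d/dr$. Writing $U(\phi)=Q^2Z/4$, we have on this background

$$
\rho^2\phi'=-2q,\qquad U=q^2+c-2q^2h,\qquad \tfrac12\rho^2h'=r-M-rh. \tag{3}
$$

The ends $r\to\pm\infty$ have masses $\pm M$, and the metric is symmetric exactly when $M=0$.

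For $c>M^2$ the solution is a traversable wormhole. Otherwise it has horizons at $r_\pm=M\pm\sqrt{M^2-c}$. It is Reissner–Nordström-like for $0<c\le M^2$ and a black bounce for $c<0$. For $c=0$ the throat lies on a horizon.

The reflection $(r,M)\to(-r,-M)$ exchanges the two exteriors. It is therefore enough to study $r>r_+$ for both signs of $M$. By a *static region* we mean such an exterior or a whole wormhole. In either case the tortoise coordinate $x$, defined by $dx=dr/h$, covers the real line.

## 3 Perturbations of wormholes and black holes

### 3.1 Test field

The potential studied in [5] can be written as

$$
V_l=\frac{\rho_{xx}}{\rho}+\frac{l(l+1)h}{\rho^2}
=\frac{h}{\rho^4}\Big[l(l+1)\rho^2+3q^2h+2Mr-2c\Big]. \tag{4}
$$

The usual deformation argument [14] gives, for $\psi$ of compact support,

$$
\int(\psi_x^2+V_l\psi^2)\,dx=\int\Big(\rho^2\big[(\psi/\rho)_x\big]^2+\frac{l(l+1)h}{\rho^2}\psi^2\Big)dx\ge0 .
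$$

So the test field has no growing mode, even when $V_0$ is negative somewhere. Any instability must come from the fields that support the geometry.

### 3.2 Coupled fields

For a metric $g_{ab}dx^adx^b+S^2d\Omega_2^2$, the Maxwell equation gives a radial electric field $QZ/S^2$ with $Q$ constant. The scalar equation and the $ab$ Einstein equations become

$$
\nabla^a(S^2\nabla_a\phi)=-\frac{2U_\phi}{S^2},\qquad
\nabla^a\nabla_aS^2=2-\frac{2U}{S^2},\qquad
\Big(\nabla_a\nabla_bS-\frac S4\nabla_a\phi\nabla_b\phi\Big)^{\rm TF}=0. \tag{5}
$$

Here $\nabla$ is the two-dimensional connection and TF is the trace-free part. These equations are regular at the zeros of $Z$.

Consider a spherical perturbation proportional to $e^{\Gamma t}$, with $\operatorname{Re}\Gamma>0$. It cannot change the conserved charges. Since $\phi'$ never vanishes, a shift of $r$ sets $\delta\phi=0$ everywhere, including at the throat. A shift of $t$ then removes $\delta g_{tr}$, so that

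$$
ds^2=-he^{2A}dt^2+h^{-1}e^{2B}dr^2+\rho^2e^{2C}d\Omega_2^2
$$

with $A,B,C$ small. The functions $C$ and $hB$ are gauge invariant: they measure the changes of the areal radius and of $(\nabla\phi)^2$ at fixed $\phi$.

We call a smooth solution of this form a *growing mode* if $C$ and $hB$ are bounded at fixed $t$ and are not both zero. The modes we find will also decay at infinity and be smooth on the future horizon.

Put $E=A-B+2C$. The first two equations in (5) and the $tr$ component of the third linearize to

$$
\begin{aligned}
hE'&=2h'(B-2C),\\
(\Delta C')'+rhE'-2(rh)'(B-2C)-2C&=\Gamma^2\rho^2C/h,\\
\rho^2\big(hC'-\tfrac12h'C\big)&=rh(B-C).
\end{aligned} \tag{6}
$$

In the second line we used the background equation $(rh)'=1-U/\rho^2$.

These equations imply all the others. Let $\mathcal G^\mu{}_\nu$ be the linearized difference of the two sides of the Einstein equations. It is conserved, because the matter equations hold. By (6), $\mathcal G^r{}_t=0$ and $\mathcal G^t{}_t+\mathcal G^r{}_r=0$. The $t$ component of the conservation law gives $\Gamma\mathcal G^t{}_t=0$. The $r$ component then gives $r\mathcal G^\theta{}_\theta=0$, so $\mathcal G$ vanishes by continuity.

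The first line of (6) determines $A$ up to a constant, which is pure gauge. With $D=h(B-2C)+C$ and (3), the other two lines reduce to

$$
\Delta C'+MC=rD,\qquad (\Delta C')'-2D=\frac{\Gamma^2\rho^4}{\Delta}C. \tag{7}
$$

Now define

$$
\mu=\frac M{q^2},\qquad n=\frac r\rho,\qquad \chi=\frac{D+\mu rC}{\rho}.
$$

Using $n_x=q^2h/\rho^3$, the system (7) becomes

$$
C_x+\mu C=n\chi,\qquad (\Gamma^2-\mu^2)\,C=n\chi_x-(n_x+\mu n)\chi. \tag{8}
$$

For any function $\chi$ we have the identity

$$
(\partial_x+\mu)\big[n\chi_x-(n_x+\mu n)\chi\big]=n\,(\chi_{xx}-W\chi-\mu^2\chi),\qquad W=\frac{n_{xx}+2\mu n_x}{n}. \tag{9}
$$

By (3), $n_{xx}=q^2h(2r-2M-5rh)/\rho^5$, and the apparent pole of $W$ at $r=0$ cancels. Equations (8) and (9) give the master equation

$$
\boxed{\;-\chi_{xx}+W\chi=-\Gamma^2\chi,\qquad W=\frac{h}{\rho^4}\big(2Mr+2q^2-5q^2h\big).\;} \tag{10}
$$

There are two independent checks. For $Q=0$ we recover the Ellis potential $-3q^2/\rho^4$ of [7]. Also, (8) has the solution $\chi=0$, $C\propto e^{-\mu(t+x)}$. This is the linearization of the solution of [13], in which $q$ depends on $v=t+x$ and obeys $8q^3q_{vv}+\gamma_2Q^2q_v=0$.

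### 3.3 Boundary conditions

The potential $W$ is $O(|x|^{-3})$ at infinity. It decays exponentially at a simple horizon and is $O(x^{-2})$ at a degenerate one. It is therefore integrable, and at each end (10) has solutions asymptotic to $e^{\pm\Gamma x}$. A bounded solution must then decay exponentially at both ends. It is an eigenfunction of the self-adjoint operator $H=-\partial_x^2+W$, and so $\Gamma$ is real.

A growing mode has bounded $\chi$. If $\chi$ vanished identically, (8) would force $\mu\ne0$ and $C\propto e^{-\mu x}$, which is unbounded. Thus growing modes, modulo gauge, map injectively to bound states of $H$.

Conversely, take a bound state with $\Gamma\neq|\mu|$. The second equation in (8) defines $C$, and (9) shows that the first equation holds. Then $D=\rho\chi-\mu rC$ gives $B$, and (6) gives $A$. No step divides by $r$, so the perturbation is smooth at the throat. Both $C$ and $hB$ decay exponentially in $|x|$. The remaining value $\Gamma=|\mu|$ is treated in Sec. 5.3.

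## 4 Oscillation and comparison methods

Our first tool is Sturm's theorem in the following form.

*Node rule. Let $\kappa\ge0$. Suppose a nonzero real solution of $H\chi=-\kappa^2\chi$ is bounded at one end and has exactly $N$ zeros. Then $H$ has exactly $N$ eigenvalues below $-\kappa^2$.*

Indeed, $\chi$ has a fixed sign on each interval cut out by its zeros. The quadratic form of $H+\kappa^2$ is therefore nonnegative on functions vanishing at these $N$ points, so there are at most $N$ such eigenvalues.

For the opposite inequality, note that $\int dx/\chi^2$ diverges at the end where $\chi$ is bounded. By reduction of order, the solution vanishing at $x_0$, suitably normalized, converges to $\chi$ as $x_0$ approaches that end. It eventually has at least $N$ further zeros. Sturm's theorem on a finite interval and the min–max principle then give at least $N$ eigenvalues.

The second tool adapts Barta's comparison method [15]. If $C$ has no zeros, (7) shows that $y=\Delta C'/C$ satisfies

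$$
\mathcal E[y]\equiv y'+\frac{y^2-\Gamma^2\rho^4}{\Delta}-\frac{2(y+M)}r=0. \tag{11}
$$

For a trial function $y_T$, define $C_T>0$ by $\Delta C_T'/C_T=y_T$. Differentiation gives

$$
\Big[\frac{(y_T-y)\,CC_T}{r^2}\Big]'=\frac{CC_T}{r^2}\,\mathcal E[y_T]. \tag{12}
$$

If the bracket is smooth and vanishes at both ends, then $\mathcal E[y_T]$ must change sign or vanish identically.

## 5 Effective potential

### 5.1 Symmetric spacetimes

For $M=0$ we have $W=n_{xx}/n$, so $n=r/\rho$ is a bounded solution at zero energy. It has one zero on a wormhole and none in $r>r_+\ge0$. Hence $H$ has one bound state for a symmetric wormhole, and none outside a symmetric horizon.

### 5.2 Asymmetric spacetimes

Let $M\ne0$ and $\sigma(r)=\int_r^\infty dr/\Delta$. At $\Gamma=0$, substitution shows that (7) has the two solutions

$$
\begin{aligned}
C&=c-Mr, & D&=M(M-r);\\
C&=c+M\sigma(c-Mr), & D&=M^2\big[1+\sigma(M-r)\big].
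\end{aligned}
$$

Up to constant factors, they give the solutions

$$
\chi_0=\frac p\rho,\qquad \chi_1=\frac{cr+Mq^2-M\sigma p}{\rho} \tag{13}
$$

of $H\chi=0$, where

$$
p=\tfrac12\rho^4h'=M(r^2-q^2)+(q^2-c)r .
$$

**Black holes.** The solution $\chi_0$ is bounded at the horizon, so we count the roots of $p$ in $r>r_+$. For distinct horizons, $p(r_-)<0<p(r_+)$, and one root lies between them. The other root lies below $r_-$ if $M>0$ and above $r_+$ if $M<0$.

In the extremal case $r_+=M$ and $p=(r-M)(Mr+q^2)$, with the same count. Thus $H$ has one bound state for $M<0$ and none for $M>0$.

**Wormholes.** Reflect so that $M>0$, and put

$$
a=\sqrt{c-M^2}.
$$

As $r\to+\infty$ we have $\chi_1\to a^2$, so the node rule applies to $\chi_1$. The Wronskian, evaluated at that end, is

$$
\chi_0\chi_{1,x}-\chi_1\chi_{0,x}=-Ma^2<0.
$$

The polynomial $p$ has two simple real roots, since their product is $-q^2$. The ratio $\chi_1/\chi_0$ decreases strictly on each of the three intervals they define. From left to right, it runs from $-\pi M/a$ to $-\infty$, from $+\infty$ to $-\infty$, and from $+\infty$ to $0$. So $\chi_1$ has exactly one zero, and $H$ has exactly one bound state.

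### 5.3 The unstable mode

In every asymmetric case with a bound state we may now take $M<0$. By (9), the function $\chi_s=ne^{\mu x}$ solves $H\chi_s=-\mu^2\chi_s$. It decays as $x\to+\infty$ and vanishes only at $r=0$.

It can decay at the other end only if $r_+=0$. In that case it does, because $h\simeq2|\mu|r$ makes $n$ asymptotically proportional to $e^{2|\mu|x}$. The node rule therefore gives

$$
\begin{cases}
\Gamma>|M|/q^2 & \text{if the throat is in the static region},\\
\Gamma=|M|/q^2 & \text{if } r_+=0,\\
\Gamma<|M|/q^2 & \text{if } r_+>0 .
\end{cases} \tag{14}
$$

In the middle case the bound state is $\chi_s$ itself. The function $C=-e^{-\mu x}\int_x^\infty\chi_s^2\,dx$ solves both equations (8) and decays at both ends. This completes the correspondence of Sec. 3.3.

It remains to check the future horizon. Write $\chi=e^{\Gamma x}\hat\chi$ and $C=e^{\Gamma x}\hat C$, so that the time dependence is $e^{\Gamma v}$. Then

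$$
(h\hat\chi')'+2\Gamma\hat\chi'=(W/h)\hat\chi .
$$

The bounded solution is smooth up to $r_+$. This follows from its Frobenius series at a simple horizon, and from its termwise differentiable asymptotic series at a degenerate one. Equations (8) give

$$
(\Gamma-\mu)\,\hat C'=n'\hat\chi-n\hat\chi' . \tag{15}
$$

Since $\Gamma-\mu>0$, both $C$ and $hB$ are smooth in $(v,r)$.

A shift of $v$ brings the two-dimensional metric to the form $-he^{2J-2B}dv^2+2e^Jdv\,dr$, with $J=e^{\Gamma v}\hat J(r)$. The $rr$ equation in (5) reads $r\hat J'=(\rho^2\hat C')'$. If $r=0$ lies in the region or on its boundary, (15) gives $\hat C''(0)=0$, because $n(0)=n''(0)=0$. So $\hat J$ is smooth too.

We have proved the following classification.

*Every HY wormhole has exactly one growing spherical mode. A HY black hole exterior, extremal or not, has exactly one if its mass is negative and none otherwise. The mode does not oscillate, and it is smooth at the throat and on the future horizon.*

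This settles the question of [5]. Outside a horizon with $M\ge0$ we have $r>0$ and $h'>0$, so $V_0=h(q^2h+\rho^2rh')/\rho^4$ is positive. For $M<0$ it is negative at large $r$. Thus a HY exterior is radially unstable exactly when $V_0$ is negative somewhere in it, although the test field itself has no growing mode.

## 6 Growing modes and echoes

For black bounces and wormholes, $C$ has no zeros. To see this, note that the only bound state $\chi$ has a fixed sign, and that

$$
(e^{\mu x}C)_x=e^{\mu x}n\chi .
$$

Outside a black bounce with $M<0$, the function $e^{\mu x}C$ is therefore strictly monotonic and vanishes at infinity. On a wormhole it has a single critical point, and it vanishes at both ends because $\Gamma>|\mu|$. Hence (11) and (12) apply in both cases.

### 6.1 Black bounces

Let $r_+>0$ and $m=-M>0$, and put $y=\Gamma\rho^2\tau$. By (8) and the asymptotics of $\chi$, the function $\tau$ tends to $1$ at the horizon and to $-1$ at infinity. Equation (11) becomes

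$$
\Gamma\rho^2\tau'=\frac{\Gamma^2\rho^4(1-\tau^2)}{\Delta}-\frac{2(m-\Gamma q^2\tau)}{r}. \tag{16}
$$

By (14), $\Gamma q^2<m$. So $\tau'<0$ whenever $\tau\le-1$ or $1\le\tau\le m/(\Gamma q^2)$. A value $\tau\le-1$ would then contradict the limit at infinity, and a value $\tau\ge1$ would contradict the limit at the horizon. Hence $|\tau|<1$.

The function $K=(m-\Gamma q^2\tau)\rho^2/r^2$ obeys

$$
K'=-\frac{q^2\Gamma^2\rho^4(1-\tau^2)}{r^2\Delta}<0 .
$$

Integrating over the exterior gives

$$
m-\Gamma(q^2+2r_+^2)=\int_{r_+}^\infty\frac{r_+^2\Gamma^2\rho^4(1-\tau^2)}{r^2\Delta}\,dr>0. \tag{17}
$$

The inequalities $K(\infty)<K<K(r_+)$ are equivalent to

$$
\Gamma\rho^2(1+\tau)<m+\Gamma q^2,\qquad r_+^2\Gamma\rho^2(1-\tau)<(m-\Gamma q^2)(r^2-r_+^2).
$$

Multiply them and use $\Delta=(r-r_+)(r+r_++2m)>r^2-r_+^2$. It follows that the integral in (17) is less than $m^2/r_+$.

For a lower bound that is also useful at large $m$, take $y_T=\Gamma\rho^2\tau_T$ with $\tau_T=2z^4-1$ and $z=r_+/r$. Write $\rho_+=\rho(r_+)$. We have

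$$
1-\tau_T^2\le16z^4(1-z),\qquad \Delta\ge2mr(1-z),\qquad \rho z\le\rho_+ ,
$$

and therefore

$$
\tfrac12r\,\mathcal E[y_T]\ge m-5\Gamma\rho_+^2-4\Gamma^2\rho_+^4/m .
$$

The right side is positive if $\Gamma\rho_+^2\le m/6$. This contradicts (12), since $C$ and $C_T$ decay exponentially at both ends.

*On the negative-mass side of every asymmetric black bounce,*

$$
\max\Big\{\frac16,\;1-\frac{|M|}{r_+}\Big\}\,\frac{|M|}{q^2+2r_+^2}\;<\;\Gamma\;<\;\frac{|M|}{q^2+2r_+^2}. \tag{18}
$$

The instability thus appears at first order in the asymmetry, and (18) gives its exact leading coefficient.

### 6.2 Wormholes

Here $M$ may have either sign. Define

$$
\epsilon=h(0)=\frac c{q^2},\qquad \nu=\frac{q^4\Gamma^2-M^2}{c}>0 .
$$

Since $M^2<c$, we have

$$
\nu\epsilon\le q^2\Gamma^2<(1+\nu)\epsilon. \tag{19}
$$

At the throat, (11) gives $y=-M-\nu r+O(r^2)$. We therefore take

$$
y_T=-M-\nu r+r^2\zeta,
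$$

where $\zeta$ is smooth, grows at most polynomially, and satisfies $r\zeta\le0$. The bracket in (12) is then smooth. It vanishes at both ends, because $C$ decays exponentially and $C_T$ grows at most like a power.

Substitution gives $\Delta\,\mathcal E[y_T]/r^2=\nu(\nu+1)-2q^2\Gamma^2-\Lambda$, where

$$
\Lambda=r^2(\Gamma^2-\zeta^2)+2(M+\nu r)\zeta-\Delta\zeta' .
$$

Consequently

$$
\inf\Lambda\;\le\;\nu(\nu+1)-2q^2\Gamma^2\;\le\;\sup\Lambda . \tag{20}
$$

The main choice is $\zeta=-2\Gamma\vartheta/\pi$, where $r=\sqrt c\,\tan\vartheta$. With $\nu_0=2\sqrt c\,\Gamma/\pi$, it gives

$$
\Lambda=\nu_0-\frac{2M\Gamma}{\pi}(2\vartheta+\sin2\vartheta)+\nu_0^2\,G-2\nu_0(\nu-\nu_0)\,\vartheta\tan\vartheta, \tag{21}
$$

$$
G=\tan\vartheta\Big[\Big(\frac{\pi^2}4-\vartheta^2\Big)\tan\vartheta-2\vartheta\Big].
$$

The second term in (21) is at most $2|M|\Gamma$ in absolute value. To bound $G$ we use the partial fraction expansion of the tangent, as in [16]:

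$$
\tan\vartheta=\frac{2\vartheta}{\pi^2/4-\vartheta^2}+2\vartheta\Sigma,\qquad
0<\Sigma=\sum_{j=3,5,\dots}\frac1{j^2\pi^2/4-\vartheta^2}\le\frac1{\pi^2}.
$$

With $w=4\vartheta^2/\pi^2<1$, this yields

$$
0\le G=4\vartheta^2\Sigma\Big[1+\Big(\frac{\pi^2}4-\vartheta^2\Big)\Sigma\Big]\le w+\frac{w(1-w)}4\le1 .
$$

Let $\Gamma_0$ be the positive root of $q^4\Gamma_0^2=M^2+\frac2\pi c^{3/2}\Gamma_0$, namely

$$
\Gamma_0=\frac{c^{3/2}}{\pi q^4}+\sqrt{\frac{M^2}{q^4}+\frac{c^3}{\pi^2q^8}} . \tag{22}
$$

Then $\nu\ge\nu_0$ is equivalent to $\Gamma\ge\Gamma_0$.

**Upper bound.** If $\nu\ge\nu_0$, the last term in (21) is nonpositive. Using (20) and $|M|<q^2\Gamma$, we obtain

$$
\nu(\nu+1)\le\nu_0(\nu_0+1)+4q^2\Gamma^2. \tag{23}
$$

This inequality is trivial if $\nu<\nu_0$. In both cases $\nu\le\nu_0+4q^2\Gamma^2$, that is,

$$
(1-4\epsilon)\,q^4\Gamma^2\le M^2+\tfrac2\pi c^{3/2}\Gamma .
$$

For $\epsilon<1/4$, multiplying by $1-4\epsilon$ shows that $(1-4\epsilon)\Gamma\le\Gamma_0$.

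**Lower bound.** Let $\epsilon\le1$ and suppose that $\nu<\nu_0$. Then $\Lambda\ge\nu_0-2|M|\Gamma$, so (20) gives

$$
\nu^2>2\Gamma(q^2\Gamma-|M|)=\frac{2\Gamma c\,\nu}{q^2\Gamma+|M|}.
$$

Together with $\nu<\nu_0$, this implies $q^2\Gamma+|M|>\pi\sqrt c$. But $\Gamma<\Gamma_0$ and (22) give $q^2\Gamma+|M|<(2+2\epsilon/\pi)\sqrt c<\pi\sqrt c$. This contradiction proves $\Gamma\ge\Gamma_0$.

**Bounds for all $\epsilon$.** Taking $\zeta=0$ in (20) and using (19) gives $\nu\ge2\epsilon-1$.

For $\epsilon\le3/4$, equations (19) and (23) give $\nu<(4+2/\pi+4\epsilon/\pi^2)\epsilon<5\epsilon$.

For $\epsilon>3/4$, suppose that $\nu\ge5\epsilon$, so that $2\nu-3>6\epsilon$. Take $\zeta=-kr$ with $k=\Gamma^2/(2\nu-3)$. Since $2|Mr|\le r^2+c$, we find $\Lambda\le3kc$. Then (19) and (20) give

$$
\nu<2\epsilon+\frac{3\epsilon^2}{2\nu-3}<\frac52\epsilon,
$$

a contradiction. Hence $\nu<5\epsilon$ in all cases.

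*Every HY wormhole satisfies*

$$
M^2+c\,\max\{0,\,2\epsilon-1\}\;\le\;q^4\Gamma^2\;<\;M^2+5c\,\epsilon. \tag{24}
$$

*Moreover, $\Gamma\ge\Gamma_0$ whenever $\epsilon\le1$, and*

$$
\boxed{\;\Gamma_0\le\Gamma\le\frac{\Gamma_0}{1-4\epsilon}\qquad\text{for }\epsilon<\tfrac14.\;} \tag{25}
$$

### 6.3 Growth during one echo period

As usual, we define the echo period $T$ as the round-trip light time between the two barrier tops of $V_l$. We fix $l$ and consider a deep throat, $\epsilon\ll1$.

At $M=c=0$, equation (4) reads $V_l=l(l+1)P+3q^2P^2$ with $P=r^2/\rho^4$. This has nondegenerate maxima at $r=\pm q$. For small $\epsilon$ the tops therefore lie at $r=\pm q+O(\sqrt c)$.

The tortoise coordinate is

$$
x=r+M\ln\Delta+\frac{q^2+2M^2-c}{a}\arctan\frac{r-M}{a}.
$$

Between the tops, the arctangent increases by $\pi-2a/q+O(a\sqrt c/q^2)$. The terms of order $q$ cancel, leaving $T/2=\pi q^2/a+O(c/a)+O(\sqrt c)$. Since $a\le\sqrt c$,

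$$
T=\frac{2\pi q^2}{a}\,\big(1+O(\epsilon)\big). \tag{26}
$$

The leading term does not depend on $l$. This explains the observation in [5] that $l$ leaves the width of the well unchanged.

Now multiply (22) by (26) and use (25). Because $0\le\sqrt c/a-1\le|M|/a$, replacing $\epsilon\sqrt c/a$ by $\epsilon$ costs only a relative error $O(\epsilon)$.

*Uniformly in the ratio $M/a$, the number of e-folds per echo period is*

$$
\boxed{\;\Gamma T=2\Big(\epsilon+\sqrt{\epsilon^2+\pi^2M^2/a^2}\,\Big)\big(1+O(\epsilon)\big).\;} \tag{27}
$$

The consequences are as follows.

- **Symmetric wormholes.** Here $\Gamma\simeq2a^3/(\pi q^4)$. About $1/(4\epsilon)$ echo periods fit into one e-folding time, and this number diverges at the black hole threshold.

- **Asymmetric wormholes.** Once $|M|/a\gg\epsilon$, we have $\Gamma T\simeq2\pi|M|/a$. At fixed $q$ and $M\ne0$, the rate stays above $|M|/q^2$ while $T$ diverges as $a\to0$.

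- **The examples of [5].** For $q=1.65$, $\gamma_1=-10$, $\gamma_2=0$ and $Q=1$, equation (25) gives $0.0090<\Gamma<0.0134$. The leading-order period is about $36$, so the mode grows by less than half an e-fold per period. For $q=1.6$ and $\gamma_2=2$, with the same $\gamma_1$ and $Q$, it gives $0.0617<\Gamma<0.0682$. The period is then about $85$, which amounts to more than five e-folds.

## 7 Conclusion and discussion

We have counted the growing spherical modes of every HY wormhole and black hole exterior, with the metric, Maxwell field and phantom scalar perturbed together. Every asymmetric solution has an unstable static region. The only members of the family with no such region are the symmetric black bounces and their one-way wormhole limit. This confirms the instability suspected in [5] and locates it in the coupled system. It also shows that, once the metric is allowed to respond, no choice of parameters removes the s-wave instability of the wormholes.

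The growth rates change how the echoes should be read. Increasing the asymmetry strengthens the echoes of a test field [5], but by (27) it also reduces the number of echo periods in each e-folding time. In a deep throat, many periods fit into that time only when $|M|\ll a$.

Our stability statements for $M\ge0$ concern spherical modes only, and the full nonspherical problem remains open. The instability statements need no such qualification, since one growing mode suffices. The initial amplitude of that mode depends on how the object is disturbed, and finding its end state requires a nonlinear analysis.
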